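# Emergence of chimera death and the scaling of its domains in nonlocally coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of chimera death in a ring of nonisochronous Stuart–Landau oscillators coupled nonlocally through their real parts. We prove that in large rings random initial conditions converge to a stable multi-chimera death state when two explicit inequalities hold, and that such states are unstable when either inequality is reversed. We then show that the least number of domains of a stable periodic chimera death (PCD) state is of order $1/(r\sqrt\varepsilon)$, where $r$ is the coupling range and $\varepsilon$ the coupling strength. For large natural frequency we obtain the exact prefactor. This replaces an earlier fitted law with exponent $-0.88$. We also show that the reported transition from multi-chimera death to PCD is not an instability of the differential equation.

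## I. INTRODUCTION

A coupling that breaks rotational symmetry can stop a population of oscillators on two branches of steady states. Zakharova, Kapeller and Schöll [1] found that on a nonlocally coupled ring the branches can be occupied coherently in some regions and irregularly in others. They called this chimera death. It also occurs under global coupling [2].

Premalatha, Chandrasekar, Senthilvelan and Lakshmanan [3] studied the effect of nonisochronicity numerically. From random initial data they obtained a disordered multi-chimera death state. At larger coupling they reported two periodic states, with incoherent layers at the edges of the coherent domains (type I) or also at their centers (type II). They fitted the number of periods by $n_0\approx0.93\,r^{-0.88}$. A similar fit was later reported for van der Pol rings [4].

Analytical work has mostly concerned the linear stability of states with two values, for pairs or for globally coupled populations [5–7]. The closest result for rings is that of Schneider et al. [8]. They estimated the stability boundaries of isochronous cluster states by a mean-field approximation with a fitted correction. To our knowledge, neither the emergence of chimera death from random data nor a law for its domains has been proved.

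We prove both here. Section II introduces the model and determines the fate of random initial conditions. Section III derives the scaling law and its prefactor. Section IV treats the parameters of Ref. [3], and Sec. V summarizes the results. Appendix A contains three lemmas on the coupling, and Appendices B and C contain the longer proofs.

## II. CHIMERA DEATH IN A RING OF NONISOCHRONOUS OSCILLATORS

### A. Model

We consider $N$ oscillators $z_j=x_j+iy_j$ with

$$\dot z_j=f(z_j)-\varepsilon(Lx)_j,\qquad f(z)=(1+i\omega)z-(1+ic)|z|^2z. \tag{1}$$

Here $L=I-G$, and $G$ averages over the $P<N/2$ neighbors on each side. The coupling range is $r=P/N$. "Large $N$" means $N\ge N_0$, where $N_0$ may depend on $\omega,c,\varepsilon$ and a positive lower bound for $r$.

Equations (1) and (3) of Ref. [3] carry opposite signs of $c$. We use the sign of the latter and allow every real $c\neq\omega$, so both readings are covered.

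A steady state is *stable* if all its eigenvalues have negative real part, and *unstable* if one has positive real part. The letter $K$ denotes constants independent of $N$.

### B. Steady states

Put $u=|z|^2$, $a=1-u$, $\Omega=\omega-cu$ and $Q=a^2+\Omega^2$. Then $f=(a+i\Omega)z$ and $Q\ge(\omega-c)^2/(1+c^2)>0$. The real Jacobian $J=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ of $f$ has trace and determinant

$$T=2-4u,\qquad \Delta=(uQ)'=1+\omega^2-4(1+\omega c)u+3(1+c^2)u^2 .$$

With $E=\mathrm{diag}(1,0)$, the Jacobian of the ring is $M=\bigoplus_jJ(z_j)-\varepsilon L\otimes E$.

In a steady state each $f(z_j)$ is real. Hence $z_j=\sigma_j\sqrt{u/Q}\,(a-i\Omega)$ with $u=u_j$ and a *label* $\sigma_j=\pm1$ that specifies the branch. A *coherent domain* is an arc of equal labels. On the branches $f=\pm F(u)$ and $x=\pm X(u)$, where

$$F=\sqrt{uQ},\qquad X=a\sqrt{u/Q}.$$

Substituting into $A=a-2x^2+2cxy$ and using $J\,(dx,dy)^T=(df,0)^T$ gives

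$$A=\frac{a\Delta}{Q},\qquad D=T-A,\qquad F'=\frac{\Delta}{2F},\qquad X'=\frac{D}{2F}. \tag{2}$$

At a site where $|x_j|$ is largest, $u_j(1-u_j)=x_jf(z_j)=\varepsilon x_j(Lx)_j\ge0$. Every steady state therefore satisfies

$$\|x\|_\infty\le\max_{[0,1]}X\le1. \tag{3}$$

### C. Emergence of multi-chimera death

In multi-chimera death the branches are well mixed, so the local field $Gx$ is close to zero. At zero field each oscillator obeys

$$\dot z=v(z):=f(z)-\varepsilon x. \tag{4}$$

Assume $\varepsilon>\max\{2,1+\omega^2\}$. The origin is then a saddle of (4). The other equilibria solve

$$q(a):=a^2+(\omega-c+ca)^2-\varepsilon a=0,\qquad a<1 .$$

The quadratic $q$ is convex, with $q(0)>0>q(1)$. It thus has exactly one such root $a_*=1-u_*$, and $q'(a_*)<0$. This gives two equilibria $\pm z_*$, where we take $x_*>0$. Both have the Jacobian $J_*-\varepsilon E$, with $J_*=J(z_*)$.

At $z_*$, Eq. (2) yields

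$$A=\Delta/\varepsilon,\qquad A-D=-2u_*q'(a_*)/\varepsilon>0 .$$

Hence $\det(J_*-\varepsilon E)=\varepsilon(A-D)>0$. Since $\operatorname{div}v=2-4u-\varepsilon<0$, the points $\pm z_*$ are sinks, and there are no cycles or homoclinic loops. By the Poincaré–Bendixson theorem every orbit converges, and almost every orbit converges to $\pm z_*$.

Now suppose that

$$u_*>\tfrac12\qquad\text{and}\qquad\Delta(u_*)>0. \tag{5}$$

The first inequality is equivalent to $\varepsilon>\frac12+2(\omega-c/2)^2$. It gives $A+D<0$, and together with $D<A$ it gives $D<0$. Consequently

$$\operatorname{tr}(J_*-\mu E)<0,\qquad\det(J_*-\mu E)=\Delta-\mu D>0\qquad(\mu\ge0). \tag{6}$$

So once the uniform mode is stable, every spatial mode is stable, whatever the value of $c$. The following theorem, proved in Appendix B, is the nonlinear and global form of this fact.

**Theorem 1.** Let $\varepsilon>\max\{2,1+\omega^2\}$, and let $N\to\infty$ with $P/N\to r>0$.

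(a) Assume (5). Let the $z_j(0)$ be independent, with a common compactly supported density that is invariant under $z\mapsto-z$. Let $\sigma_j^0z_*$ be the limit of (4) started at $z_j(0)$. For every $\eta>0$, with probability tending to one, the solution of (1) converges to a stable steady state. In this state $|z_j-\sigma_jz_*|\le\eta$ for all $j$, and $\sigma_j=\sigma_j^0$ at all but $\eta N$ sites.

(b) If $u_*<\frac12$ or $\Delta(u_*)<0$, there is $\eta>0$ such that, for large $N$, every steady state with $\|Gx\|_\infty\le\eta$ is unstable. The initial data converging to such states form a null set.

The $\sigma_j^0$ are independent fair signs. The state in (a) therefore has asymptotically equal amplitudes and no macroscopic periodic structure. The uniform initial data used in Ref. [3] satisfy the hypothesis.

For $c=0$ the first inequality in (5) is the known Hopf threshold of a pair [5,8], after normalizing the coupling. As $\varepsilon\to\infty$ we have $u_*\to1$, and the sign of $\Delta(1)$ decides. The strong-coupling condition is thus

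$$(\omega-c)(\omega-3c)>0. \tag{7}$$

When $c$ lies strictly between $\omega/3$ and $\omega$, nonisochronicity destabilizes multi-chimera death at all large couplings.

## III. PERIODIC CHIMERA DEATH AND SCALING LAWS

### A. The scaling exponents

**Theorem 2.** Assume (7). There are constants $m_0,K_1,K_2>0$, depending only on $\omega$ and $c$, with the following properties.

(a) Let $\sigma$ have period $N/n$, where $n$ divides $N$, and let its mean label satisfy $|m|\le m_0$. If

$$\varepsilon\ge K_1\max\{1,(2rn)^{-2}\},$$

then there is a stable steady state with labels $\sigma$. This holds for all $N$ and $P$.

(b) Let $\varepsilon\ge6+2\omega^2$ and let $N$ be large. Any steady state with a coherent domain longer than $K_2P\sqrt\varepsilon$ is unstable.

Consider PCD patterns with $|m|\le m_0$ in which one coherent domain fills at least a fraction $\theta$ of each period. At strong coupling, all of them are stable if $n\ge\sqrt{K_1}/(2r\sqrt\varepsilon)$, and none is stable if $n<\theta/(K_2r\sqrt\varepsilon)$. The threshold for the number of periods is therefore

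$$n_c\asymp\frac1{r\sqrt\varepsilon}. \tag{8}$$

Types I and II coexist above this threshold, also for $c=0$ and $\omega\ne0$. Taking $n=1$ and $\varepsilon\ge K_1/(4r^2)$, Hoeffding's inequality shows that a fraction at least $1-2e^{-m_0^2N/2}$ of all $2^N$ patterns is stable.

The construction below is related to those of discontinuous patterns in reaction–diffusion–ODE systems [9] and of multistability in bistable networks [10].

*Proof of (a): existence.* Put $d=-D$ and $\beta=-BC=\Delta-AD$. At $u=1$ we have $A=0$, $d=2$ and $\beta=\Delta>0$. We can therefore choose a compact interval $I$ around $1$ on which

$$\Delta>0,\qquad d>0,\qquad\beta\ge0,\qquad\max_IA<\min_Id. \tag{9}$$

By (2), the relation $\varphi(X(u))=F(u)$ for $u\in I$ defines a positive, smooth, strictly decreasing function on some interval $[-x_I,x_I]$. We have to solve

$$\varepsilon(Lx)_j=\sigma_j\varphi(\sigma_jx_j). \tag{10}$$

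The right side decreases in $x_j$ for either label. For large $\nu$ the map $x\mapsto(\varepsilon L+\nu)^{-1}[\sigma\varphi(\sigma x)+\nu x]$ preserves order. Hence (10) has a solution between any ordered pair of a subsolution and a supersolution. The solution is unique, because $L$ is positive semidefinite.

The sequence $g_j=\sigma_j\varphi(\sigma_js)$ has mean zero when

$$m=\frac{\varphi(-s)-\varphi(s)}{\varphi(-s)+\varphi(s)}.$$

Let $m_0$ be the value of this odd increasing function at $s=x_I/2$. For $|m|\le m_0$ choose the corresponding $s$, and solve $L\psi=g$. Then

$$x^-=s+\frac{\psi-\max\psi}{\varepsilon}\le s\le s+\frac{\psi-\min\psi}{\varepsilon}=x^+ \tag{11}$$

are a subsolution and a supersolution, provided their values lie in $[-x_I,x_I]$. Lemma 1 guarantees this for $K_1=20\varphi(-x_I)/x_I$.

*Stability.* Suppose $\lambda=\mu+i\nu$ is an eigenvalue with $\mu\ge0$. Eliminating the $y$ components leaves a vector $\xi\ne0$ with

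$$\sum_j\Big(\lambda-A_j+\frac{\beta_j}{\lambda+d_j}\Big)|\xi_j|^2+\varepsilon\langle\xi,L\xi\rangle=0. \tag{12}$$

For real $\lambda$ each bracket equals $(\lambda^2-T_j\lambda+\Delta_j)/(\lambda+d_j)$. This is positive by (9), which contradicts (12).

For $\nu\neq0$ put $q_j=\beta_j/|\lambda+d_j|^2$. The imaginary and real parts of (12) give

$$\sum_j(1-q_j)|\xi_j|^2=0,\qquad\sum_j(2\mu-A_j+q_jd_j)|\xi_j|^2+\varepsilon\langle\xi,L\xi\rangle=0. \tag{13}$$

It follows that $2\mu\le\max_IA-\min_Id<0$, again a contradiction.

*Proof of (b).* Choose $\rho>0$ such that $D\ge\frac12$ and $\Delta\le2+\omega^2$ for $|z|\le\rho$. At such points $\Delta-\varepsilon D\le-1$. If the state is not unstable, Lemma 3 shows that at most $P/12$ sites lie in this disc when $N$ is large. At all other sites $|f(z_j)|\ge F_0:=\rho|\omega-c|/\sqrt{1+c^2}$.

Let the sites $1,\dots,\Lambda$ have label $+1$, with $\Lambda\ge P$. By Lemma 2 and (3), a local average $\tilde x$ of $x$ satisfies $|\tilde x|\le1$ and

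$$-\varepsilon b_P(\delta^2\tilde x)_j=f(z_j),$$

where $\delta^2$ is the second difference and $b_P\le P^2/2$. Multiply by $j(\Lambda+1-j)$ and sum by parts. This gives

$$\frac{F_0\Lambda^3}{12}\le\sum_{j=1}^\Lambda j(\Lambda+1-j)f(z_j)=\varepsilon b_P\Big[2\sum_{j=1}^\Lambda\tilde x_j-\Lambda(\tilde x_0+\tilde x_{\Lambda+1})\Big]\le2\varepsilon P^2\Lambda .$$

Hence $\Lambda\le P\sqrt{24\varepsilon/F_0}$. ∎

### B. The exact prefactor

For large $|\omega|$ the function $D$ has a single zero $u_f$ in $[0,1]$, at which the branch folds. Define

$$\kappa=\frac1{\sqrt6}\int_{u_f}^1\frac{|D(u)|\,du}{\sqrt{uQ(u)\int_{u_f}^u|D|}}=\frac2{|\omega|}\Big(1-\frac1{\sqrt3}\Big)+O(\omega^{-2}). \tag{14}$$

**Theorem 3.** For each $c$ there is $\omega_0$ such that the following holds for $|\omega|\ge\omega_0$. Given $\delta>0$, there are $\varepsilon_1,\delta'>0$ such that for $\varepsilon\ge\varepsilon_1$, every $r$ and large $N$:

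(a) A steady state is unstable if it contains an arc longer than $(1+\delta)\kappa P\sqrt\varepsilon$ on which all but a fraction $\delta'$ of the labels agree.

(b) Let $2\Lambda$ divide $N$, with $\Lambda\le(1-\delta)\kappa P\sqrt\varepsilon$. Suppose that $\sigma_{j+\Lambda}=-\sigma_j$, and that $\sigma_j=1$ at all but $\delta'\Lambda$ of the sites $1,\dots,\Lambda$. Then there is a stable steady state with labels $\sigma$.

The proof is in Appendix C. The theorem covers pure cluster states and both PCD types with thin incoherent layers. Since $n=N/2\Lambda$, their threshold as $\varepsilon\to\infty$ is

$$n_c\sim\frac1{2\kappa\,r\sqrt\varepsilon},\qquad\frac1{2\kappa}=\frac{3+\sqrt3}{8}\,|\omega|+O(1). \tag{15}$$

At threshold the oscillators in the middle of a domain reach the fold. This agrees with the splitting of clusters from their centers seen in Ref. [8]. For $\omega=2$, $\varepsilon=25$ and $\Lambda=50$, splitting was observed there near $P=26$. The leading term of (14) gives $P\approx24$, although these parameters are outside the asymptotic regime of the theorem.

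## IV. THE RING OF 500 OSCILLATORS

### A. Absence of the reported instability

Reference [3] takes $\omega=3$, $c=4$, $N=500$ and $P=200$, and places the transition to PCD at $\varepsilon=22.8$. For these values we can avoid all asymptotics.

**Corollary.** For these parameters and every $\varepsilon\ge18$, each of the $\binom{500}{250}$ label sequences with mean zero is realized by a stable steady state.

*Proof.* Take $I=[0.9,1.3]$, that is, $-0.3\le a\le0.1$. Here $Q=1-8a+17a^2$ and $\Delta=9-50a+51a^2>0$. Moreover,

$$(d-1.4)Q=0.6+0.2a-a^2(7.8+17a),$$
$$(1.3-A)Q=1.3-19.4a+72.1a^2-51a^3 .$$

The first expression is positive on $I$, because $a^2(7.8+17a)\le0.243$ there. The second decreases in $a$ and equals $0.03$ at $a=0.1$. Thus $A<1.3$ and $d>1.4$.

Next, $\beta=\Delta(1+ad/Q)$. This is positive for $a\ge0$. For $a<0$ it is positive because $d\le-T=2+4|a|$, which gives $|a|d<Q$. So (9) holds. Since $X(0.9)>0.15$ and $X(1.3)<-0.15$, we may take $x_I=0.15$.

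Use (11) with $s=0$, so that $g=\sigma$. Any two rows of $G$ share at least 300 of their 400 sites. Hence $G$ contracts $\operatorname{osc}\psi=\max\psi-\min\psi$ by a factor $1/4$. From $\psi=\sigma+G\psi$ we get $\operatorname{osc}\psi\le8/3$. Finally, $8/(3\varepsilon)<0.15$ for $\varepsilon\ge18$. ∎

For these $\omega$ and $c$, condition (5) holds for all $\varepsilon>10$, since then $u_*>0.9$. With the opposite sign of $c$ it holds exactly for $\varepsilon>50.5$. Under neither reading does multi-chimera death in a large ring lose stability as $\varepsilon$ increases.

### B. A possible origin of the reported domain numbers

The eigenvalues of $L$ are

$$\ell_k=\frac1{2P}\Big[2P+1-\frac{\sin((2P+1)\pi k/N)}{\sin(\pi k/N)}\Big].$$

Suppose that a single $k=n_*$ in $[1,N/2]$ maximizes $\ell_k$.

**Proposition.** Fix $N$ and $P$, take a state of Theorem 2(a), and let $\varepsilon\to\infty$. As a fixed point of the classical fourth-order Runge–Kutta map, the state first loses linear stability at the step

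$$\tau_c=\frac{w_0}{\varepsilon\ell_{n_*}+O(1)},\qquad w_0=2.785\ldots$$

The critical multiplier is $+1$. Its unit eigenvector lies within $O(1/\varepsilon)$ of a Fourier mode with $n_*$ periods.

*Proof.* The multipliers are $R(\tau\lambda)$, where $R(w)=\sum_{k=0}^4w^k/k!$. We have $0<R<1$ on $(-w_0,0)$ and $R(-w_0)=1$.

Equation (13) holds for every nonreal eigenvalue and confines these eigenvalues to a fixed compact subset of the open left half-plane. Their multipliers are stable when $\tau=O(1/\varepsilon)$.

Finally, $M$ is a bounded perturbation of the symmetric matrix $-\varepsilon L\otimes E$. Its leftmost eigenvalue is therefore $-\varepsilon\ell_{n_*}+O(1)$, and it is real by the preceding paragraph. The eigenvector is within $O(1/\varepsilon)$ of the unperturbed eigenspace. ∎

For $N=500$ and $r=0.4,\,0.25,\,0.2,\,0.15$, the formula for $\ell_k$ gives $n_*=2,3,4,5$. These are exactly the four domain numbers stated in Ref. [3]. For small $r$ and large $P$, the minimum of $\sin t/t$ gives $n_*\approx0.715/r$, independently of $\omega$, $c$ and the initial data.

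Spurious steady states of Runge–Kutta methods are known to bifurcate at a multiplier $+1$ [11]. This suggests a numerical origin for the reported selection, but we offer it only as a conjecture. For $r=0.4$ the leading-order threshold is $\varepsilon\approx23.4$ with step $0.1$. With the step $0.01$ stated in Ref. [3] it is about $234$. A step of $0.1$ also does not explain the state reported at $r=0.25$, $\varepsilon=18$.

## V. CONCLUSION

We have proved that multi-chimera death emerges from random initial conditions under condition (5). The condition is sharp up to its boundary and does not involve the coupling range. Periodic chimera death states coexist with it for every admissible number of periods above a threshold. That threshold scales as $r^{-1}\varepsilon^{-1/2}$, with the exact prefactor (14)–(15) at large frequency. The prefactor at moderate frequency remains open, as does the fate of random data when $\varepsilon\le\max\{2,1+\omega^2\}$.

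## APPENDIX A: THREE LEMMAS ON THE COUPLING

Put $\Gamma=N/2P$. The entries of $G$ are at most $\Gamma/N$, and $\sum_{j,k}G_{jk}^2=\Gamma$.

**Lemma 1.** If $g$ has period $p$ and mean zero, then $L\psi=g$ has a solution of period $p$ with

$$\|\psi\|_\infty\le5\max\{1,(p/2P)^2\}\,\|g\|_\infty .$$

*Proof.* For $0<\theta\le\pi$, the symbol of $G$ is $\gamma(\theta)=P^{-1}\sum_{m=1}^P\cos m\theta$. Put $t=P\theta/\pi$. Summing the geometric series gives $|\gamma|\le1/t$. We bound $1-\gamma$ in three ranges.

- For $t\le1$, we have $1-\gamma=(2/P)\sum_m\sin^2(m\theta/2)\ge2t^2/3$.
- For $1\le t\le2$, we have $2P\gamma=\sin(P\theta)\cot(\theta/2)+\cos(P\theta)-1\le0$.
- For $t\ge2$, we have $1-\gamma\ge1/2$.

At $\theta=2\pi k/p$ it follows that

$$\frac{|\gamma|}{1-\gamma}\le\frac{2\max\{1,(p/2P)^2\}}{|k|}.$$

The solution with mean zero satisfies $\psi=g+G\psi$. Apply the Cauchy–Schwarz and Parseval relations to the Fourier series of $G\psi$, and use $2(\sum_{k\neq0}k^{-2})^{1/2}<4$. ∎

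**Lemma 2.** Let $b_P=(P+1)(2P+1)/12$. There is a symmetric probability kernel $k$ such that, for every $x$, the average $\tilde x=k*x$ satisfies

$$Lx=-b_P\,\delta^2\tilde x,\qquad\|x-\tilde x\|_\infty\le9\|Lx\|_\infty .$$

*Proof.* We have $x_{j+m}-2x_j+x_{j-m}=\sum_l(m-|l|)_+(\delta^2x)_{j+l}$. Summing over $1\le m\le P$ gives the identity, with $k_l=\sum_m(m-|l|)_+/\sum_mm^2$. This kernel is supported in $|l|<P$ and satisfies $k_l\le3/(2P)$.

Let $\theta=\|Lx\|_\infty$ and $w=x-\tilde x$. Then $\|Lw\|_\infty\le2\theta$. Also

$$\|k*w\|_\infty=\|\tilde x-k*\tilde x\|_\infty\le\frac{P^2\theta}{2b_P}\le3\theta .$$

After a change of sign, let $w_j=\|w\|_\infty$. All differences $w_j-w_{j+l}$ are nonnegative, so $w_j-(k*w)_j\le3(Lw)_j\le6\theta$. ∎

We also need an a priori bound. At a site where $|z_j|$ is largest,

$$\tfrac12\dot u_j=u_j(1-u_j)+\varepsilon x_j[(Gx)_j-x_j]\le u_j(1-u_j+\varepsilon/4).$$

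So for $R^2>1+\varepsilon/4$ the set $\|z\|_\infty\le R$ is forward invariant and contains all steady states.

**Lemma 3.** Fix $\varepsilon>2$, $\delta>0$ and a bound on $\Gamma$. Uniformly over steady states that are not unstable, the number $n$ of sites with $\Delta-\varepsilon D\le-\delta$ is $o(N)$.

*Proof.* Write $M=M_1+\varepsilon G\otimes E$, where $M_1=\bigoplus_jDv(z_j)$. Each block $Dv(z_j)$ has negative trace, so $\operatorname{tr}e^{tDv(z_j)}\ge-2$ for $t\geq0$. Each of the $n$ exceptional blocks has real eigenvalues, one of which is at least a fixed $\mu>0$.

The trace norm of $G$ is at most $\sqrt{\Gamma N}$. Duhamel's formula therefore gives

$$ne^{\mu t}-2N\le\operatorname{tr}e^{tM_1}\le\operatorname{tr}e^{tM}+\varepsilon te^{Kt}\sqrt{\Gamma N}.$$

Here $\operatorname{tr}e^{tM}\le2N$. Divide by $N$, let $N\to\infty$, and then let $t\to\infty$. ∎

## APPENDIX B: PROOF OF THEOREM 1

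We first compare the ring with independent oscillators, as is usual in propagation of chaos [12]. The difficulty is that some oscillators may stay near the saddle for arbitrarily long times. We control them by bounding the length of their orbits. Fix $R$ as in Appendix A, large enough for the disc $|z|\le R$ to contain the initial data.

**Step 1: orbit length under weak forcing.** There are $h_0,K>0$ such that every solution of $\dot z=v(z)+h(t)$ with $|z|\le R$, $h\in C^1$ and $|h|\le h_0$ satisfies

$$\int_0^t|\dot z|\le K+K\int_0^t|\dot h|. \tag{B1}$$

To prove this, choose small ellipses $U_\pm$ around $\pm z_*$ on whose boundaries $v$ points strictly inward. Near the saddle, use smooth coordinates in which the local stable and unstable manifolds are the axes. Choose a small box $U_0$ that is thin in the stable direction. The field points strictly inward on the two sides that cross the stable axis. If the box is thin enough, the other two sides lie in the basins of the sinks, because both unstable branches do.

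By compactness and continuous dependence, there are $t_0$ and $h_0$ for which forced orbits behave as follows. They enter $U_0\cup U_+\cup U_-$ within time $t_0$. They reach $U_+\cup U_-$ within time $t_0$ of leaving $U_0$. They never leave $U_\pm$. Apart from a total time $2t_0$, the orbit thus consists of at most two pieces, each inside one neighborhood.

On such a piece $[t_1,t_2]$, the velocity $p=\dot z$ solves

$$\dot p=(J_0+\Xi(t))p+\dot h .$$

Here $J_0$ is a constant hyperbolic matrix, and $\|\Xi\|$ is small if the neighborhoods are small. Integrate the stable part forward from $t_1$ and the unstable part backward from $t_2$. This gives

$$\int|p|\le K(|p(t_1)|+|p(t_2)|)+K\sup\|\Xi\|\int|p|+K\int|\dot h| .$$

The middle term can be absorbed, and $p$ is bounded. This proves (B1).

**Step 2: trapping and convergence.** Assume (5) and let $\eta$ be small. Suppose that at time $t_1$ there are labels $\sigma$ and a set $S$ of sites with

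$$|S|\le\eta N,\qquad\|G\sigma\|_\infty\le\eta,\qquad|z_j-\sigma_jz_*|\le\eta\quad(j\notin S). \tag{B2}$$

Let $H$ be the restriction of $G$ to the complement of $S$, and put

$$M_H=I\otimes(J_*-\varepsilon E)+\varepsilon H\otimes E .$$

The matrix $H$ is symmetric, with spectrum in $[-1,1]$. So $M_H$ is orthogonally similar to a direct sum of blocks $J_*-\mu E$ with $0\le\mu\le2\varepsilon$. By (6), $e^{tM_H}$ decays exponentially in the norm $\|w\|_2=(N^{-1}\sum|w_j|^2)^{1/2}$, uniformly in $N$ and $S$.

We also have $\|Hw\|_\infty\le\Gamma\|w\|_2$. Variation of constants at each single site then gives

$$\|e^{tM_H}\|_{\infty\to\infty}\le Ke^{-\alpha t} \tag{B3}$$

with $\alpha>0$ independent of $N$ and $S$.

For $j\notin S$, the deviations $w_j=z_j-\sigma_jz_*$ satisfy $\dot w=M_Hw+O(\|w\|_\infty^2+\eta)$. By (B3) and a continuity argument,

$$\|w\|_\infty\le K\eta,\qquad\|Gx\|_\infty\le K\eta\qquad(t\ge t_1). \tag{B4}$$

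Now put

$$V(t)=N^{-1}\sum_{k\in S}\int_{t_1}^t|\dot z_k| .$$

The velocities $p=\dot w$ satisfy $\dot p=M_Hp+O(\eta\|p\|_\infty+\dot V)$. By (B3), $\int_{t_1}^t\|p\|_\infty\le K+KV$. Hence $\int_{t_1}^t|(G\dot x)_k|\le K+KV$ at every site $k$.

Apply (B1) to the sites of $S$, with $h=\varepsilon(Gx)_k$. We obtain

$$V\le\eta(K+KV).$$

For small $\eta$ this bounds $V$ for all time. The whole orbit therefore has finite length and converges to a steady state satisfying (B4).

**Step 3: random data reach (B2).** Let $\bar z_j$ solve (4) with $\bar z_j(0)=z_j(0)$. Choose $t_1$ so that $|\bar z_j(t_1)-\sigma_j^0z_*|>\eta/2$ has probability at most $\eta/2$. By the law of large numbers, the set $S$ of such sites has $|S|\le\eta N$ with probability tending to one.

At each time the $\bar x_j$ are independent, symmetric and bounded by $R$. Hoeffding's bound gives

$$\mathbb E\|G\bar x(t)\|_\infty\le R\sqrt{2\Gamma\log(2N)/N}.$$

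The same bound without $R$ holds for $G\sigma^0$. By Gronwall's inequality,

$$\|z(t_1)-\bar z(t_1)\|_\infty\le\varepsilon e^{Kt_1}\int_0^{t_1}\|G\bar x\|_\infty\,dt ,$$

which tends to zero in probability. Thus (B2) holds for $\sigma=\sigma^0$ with probability tending to one.

**Step 4: steady states with a small field.** Here we do not assume (5). Consider a steady state with $\|Gx\|_\infty\le\eta$. The zeros of $v$ are nondegenerate, so each $z_j$ is within $K\eta$ of $0$ or $\pm z_*$. Let $Z$ be the set of sites near $0$.

Suppose the state is not unstable. Lemma 3 gives $|Z|=o(N)$. Deleting the rows and columns of $Z$ changes $G$ by at most $2\sqrt{\Gamma|Z|/N}$ in operator norm. Let $H$ be the restriction of $G$ to the complement of $Z$. Then $M$ is within $K\eta+o(1)$ of

$$M_0=M_H\oplus\big(I_Z\otimes Dv(0)\big).$$

The matrix $M_0$ is orthogonally similar to a direct sum of bounded $2\times2$ blocks. Its resolvent is therefore uniformly bounded on any vertical line that stays a fixed distance from its spectrum.

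Because $J_*-\varepsilon E$ is stable, only eigenvalues $\gamma$ of $H$ with $|\gamma|\ge\gamma_0$, for a fixed $\gamma_0>0$, can give blocks that are not stable. There are at most $\Gamma/\gamma_0^2$ of them. So $M_0$ has a bounded number of distinct eigenvalues in the closed right half-plane.

Assume now that $Z\ne\emptyset$, or that the hypothesis of (b) holds. Then $M_0$ contains an unstable block that does not depend on $N$. This block is $Dv(0)$ if $Z\neq\emptyset$, and $J_*$ otherwise. By the pigeonhole principle, some vertical line between the imaginary axis and its unstable eigenvalue stays a fixed distance from the spectrum of $M_0$. For small $\eta$ and large $N$, no eigenvalue crosses this line along the segment from $M_0$ to $M$. So $M$ is unstable, a contradiction.

If instead (5) holds and $Z=\emptyset$, then (6) and the same resolvent bound show that the state is stable.

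**Step 5: conclusion.** We use the following result [13]. For a $C^1$ map with everywhere invertible derivative, the points whose orbits converge to fixed points with a multiplier outside the closed unit disc form a null set.

Applied to the time-one map of (1), this result and Step 4 prove (b). For (a), it shows that the limit found in Steps 2 and 3 is almost surely not unstable. Step 4 then gives $Z=\emptyset$ and stability. By (B4), the labels outside $S$ equal $\sigma^0$. Replacing $\eta$ by a smaller constant multiple gives the statement. ∎

## APPENDIX C: PROOF OF THEOREM 3

**The branch at large frequency.** Fix $c$. On $0\le u\le2$, with errors uniform in $C^1$,

$$\frac Q{\omega^2},\ \frac\Delta{\omega^2},\ \frac\beta{\omega^2}=1+O(|\omega|^{-1}),\qquad D=1-3u+O(|\omega|^{-1}).$$

Thus $u_f=\frac13+O(|\omega|^{-1})$ and $d=(u-u_f)(3+O(|\omega|^{-1}))$. On $[0,1]$ the function $X$ has its maximum $X_m=X(u_f)$, and $\omega^2X_m^2\to4/27$.

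For $u\ge2$ we have $X^2\ge2/[1+(|\omega|+2|c|)^2]>X_m^2$. By (3), every steady state therefore has $|x_j|\le X_m$ and $u_j\le2$.

Define $\varphi(X(u))=F(u)$ using $u\ge u_f$. On $[-X_m,X_m]$ this function is positive, continuous and strictly decreasing, and it is smooth except at $X_m$. Put

$$\Phi(x)=\int_x^{X_m}\varphi,\qquad\lambda_*=2\int_0^{X_m}\frac{dx}{\sqrt{2\Phi(x)}} .$$

Equation (2) gives $\Phi(X(u))=\frac12\int_{u_f}^ud$. Hence $\lambda_*=\sqrt6\,\kappa$, and along $0\le x\le X_m$

$$\frac{|dx|}{\sqrt{2\Phi}}=\frac{\sqrt6\,du}{2|\omega|\sqrt u}\big(1+O(|\omega|^{-1})\big). \tag{C1}$$

This proves the expansion in (14).

For both parts we argue along a sequence of supposed counterexamples with $\varepsilon\to\infty$ and $\delta'\to0$. We take $N$ so large that $P\to\infty$ and that Lemma 3 leaves at most $P$ sites with $\Delta-\varepsilon D\le-1$. Lengths are measured in units of $\sqrt{\varepsilon b_P}\sim P\sqrt{\varepsilon/6}$.

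**Proof of (a).** Suppose the states are not unstable. By averaging, there is a subarc of scaled length tending to $(1+\delta)\lambda_*$ on which the minority fraction tends to zero. We may assume that its majority label is $+1$.

Outside the exceptional sites, $D<(\Delta+1)/\varepsilon$, so $u_j\ge u_f-o(1)$. At these sites

$$f(z_j)=\sigma_j\varphi(\sigma_jx_j)+o(1).$$

The exceptional sites occupy vanishing scaled length in every bounded interval.

By Lemma 2, $x-\tilde x=O(1/\varepsilon)$, and the scaled second difference of $\tilde x$ is the bounded sequence $-f(z_j)$. A subsequence therefore converges locally uniformly to a function $Y\in C^{1,1}(\mathbb R)$ with

$$|Y|\le X_m,\qquad-\varphi(-Y)\le-Y''\le\varphi(Y)\quad\text{a.e.}$$

On an interval of length $(1+\delta)\lambda_*$ we have $-Y''=\varphi(Y)$.

While $Y'>0$, the quantity $Y'^2/2-\Phi(Y)$ does not decrease. Since $Y$ is bounded, $Y'$ eventually vanishes or approaches zero along a sequence. Hence this quantity is nonpositive. Reversing the variable and the sign of $Y$, we find everywhere

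$$Y'^2/2\le\min\{\Phi(Y),\Phi(-Y)\}. \tag{C2}$$

On the distinguished interval, $\Phi(Y)-Y'^2/2$ is constant. By (C2) the constant equals $\Phi(X_m-t)$ for some $t\in[0,2X_m]$. Thus $Y\le X_m-t$ there.

We claim that also $Y\ge-t$ there. If $Y<-t$, then

$$\Phi(Y)-\Phi(-Y)=\int_Y^{|Y|}\varphi>\int_{-t}^0\varphi\ge\int_{X_m-t}^{X_m}\varphi=\Phi(X_m-t),$$

which contradicts (C2).

The function $Y$ is strictly concave on the interval, so it takes each value at most twice. The length of the interval is therefore at most

$$2\int_{\max(-t,-X_m)}^{X_m-t}\Big(2\int_x^{X_m-t}\varphi\Big)^{-1/2}dx\le\lambda_* .$$

The last inequality uses $\varphi(x)\ge\varphi(x+t)$. This is the desired contradiction.

**Proof of (b): existence.** Pass to a subsequence on which $\Lambda/\sqrt{\varepsilon b_P}\to\lambda\in[0,\lambda_*)$. If $\lambda=0$, Theorem 2(a) applies. Assume $\lambda>0$.

The problem

$$-Y''=\lambda^2\varphi(Y),\qquad Y(0)=Y(1)=0,$$

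has a symmetric solution with $0\le Y<X_m$. Indeed, the time needed to fall from rest to zero under $Y''=-\varphi(Y)$ varies continuously from $0$ to $\lambda_*/2$ as the starting height varies from $0$ to $X_m$. Extend the solution by $Y(s+1)=-Y(s)$.

Put $g_j=\sigma_j\varphi(\sigma_jY(j/\Lambda))$. Let $\psi$ be the solution of $\varepsilon L\psi=g$ with $\psi_{j+\Lambda}=-\psi_j$. In the variable $j/\Lambda$, the sequence $g$ converges in $L^1$ over a period to $-Y''/\lambda^2$. By Lemma 2 and the boundedness of the antiperiodic Green function of the second derivative,

$$\eta:=\max_j|\psi_j-Y(j/\Lambda)|\to0 .$$

Since $\sigma\varphi(\sigma\,\cdot)$ decreases, $\psi-\eta$ and $\psi+\eta$ are a subsolution and a supersolution of (10). Their values lie in a compact subinterval of $(-X_m,X_m)$. We obtain a steady state with $u_f<u_j\le2$ and $x_j=Y(j/\Lambda)+o(1)$. By uniqueness, $u_j$ has period $\Lambda$.

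We shall need the mean of $u_j$. By the maximum principle, $Y$ lies below the corresponding profile for $\lambda_*$ on $[0,1]$. Its amplitudes are therefore at least as large. For that extreme profile, (C1) shows that $\sqrt u$ is uniformly distributed on $[1/\sqrt3,1]$, up to $O(|\omega|^{-1})$. Hence the mean of $W_j=4u_j-2$ satisfies

$$\overline W\ge\frac43\Big(\frac43+\frac1{\sqrt3}\Big)-2-O(|\omega|^{-1})-o(1)>\frac12. \tag{C3}$$

**Stability.** Nonnegative real eigenvalues are excluded by (12), because $d_j>0$ and $T_j^2<4\Delta_j$.

Let $\mu+i\nu$ be an eigenvalue with $\mu\ge0$ and $\nu\neq0$. The second identity in (13) gives $\mu=O(1)$. The first requires some $q_j\ge1$ and some $q_k\le1$. It follows that $\nu^2=\omega^2(1+O(|\omega|^{-1}))$, and so $q_j=1+O(|\omega|^{-1})$ at every site. Since $d_j-A_j=W_j$, Eq. (13) implies

$$\langle\xi,(\varepsilon L+W)\xi\rangle\le O(|\omega|^{-1})\langle\xi,\xi\rangle. \tag{C4}$$

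By Lemma 1, the equation $L\chi=W-\overline W$ has a solution with $\|\chi\|_\infty/\varepsilon=O(\lambda_*^2)=O(\omega^{-2})$. The vector $h=1-\chi/\varepsilon$ is positive. By (C3) it satisfies

$$(\varepsilon L+W)h=\overline W-W\chi/\varepsilon\ge h/3 .$$

The symmetric matrix $\varepsilon L+W$ has nonpositive off-diagonal entries, so its lowest eigenvector can be taken nonnegative. Pairing that eigenvector with $h$ shows that the lowest eigenvalue is at least $1/3$. This contradicts (C4) for $|\omega|\ge\omega_0(c)$. ∎

## REFERENCES

[1] A. Zakharova, M. Kapeller, and E. Schöll, Phys. Rev. Lett. **112**, 154101 (2014).

[2] T. Banerjee, arXiv:1409.7895; K. Premalatha, V. K. Chandrasekar, M. Senthilvelan, and M. Lakshmanan, arXiv:1503.07004.

[3] K. Premalatha, V. K. Chandrasekar, M. Senthilvelan, and M. Lakshmanan, arXiv:1511.07220.

[4] K. Sathiyadevi, V. K. Chandrasekar, D. V. Senthilkumar, and M. Lakshmanan, arXiv:1803.03808.

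[5] A. Zakharova, I. Schneider, Y. N. Kyrychko, K. B. Blyuss, A. Koseska, B. Fiedler, and E. Schöll, Europhys. Lett. **104**, 50004 (2013).

[6] W. Zou, D. V. Senthilkumar, J. Duan, and J. Kurths, Phys. Rev. E **90**, 032906 (2014).

[7] K. Sathiyadevi, V. K. Chandrasekar, D. V. Senthilkumar, and M. Lakshmanan, arXiv:1903.10138.

[8] I. Schneider, M. Kapeller, S. Loos, A. Zakharova, B. Fiedler, and E. Schöll, Phys. Rev. E **92**, 052915 (2015).

[9] S. Cygan, G. Karch, A. Marciniak-Czochra, and K. Suzuki, arXiv:2111.01214.

[10] R. S. MacKay and J.-A. Sepulchre, Physica D **82**, 243 (1995).

[11] A. Iserles, A. T. Peplow, and A. M. Stuart, SIAM J. Numer. Anal. **28**, 1723 (1991); D. F. Griffiths, P. K. Sweby, and H. C. Yee, IMA J. Numer. Anal. **12**, 319 (1992).

[12] A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Mathematics **1464** (Springer, 1991).

[13] J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, and B. Recht, arXiv:1710.07406, Theorem 2.
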